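# All the versions of Tsallis' statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferri, Martínez and Plastino showed that four MaxEnt recipes, with different rules for taking mean values, produce a single family of distributions, the $q$-exponentials. More recipes with this property have been found since. We determine all of them, for mean values built from an arbitrary smooth increasing weight $f(p_i)$. We (a) give a necessary and sufficient condition on $f$ for the existence of an entropy whose constrained maxima are the $q$-exponentials, assuming neither trace form nor continuity of that entropy, (b) list the weights, construct their entropies, and prove that the maxima are global and unique, also for noncommuting observables, (c) solve the same problem for unnormalized mean values, and (d) identify the properties that single out the four historical versions.

## I. Introduction

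The expectation value is older than the axioms of probability: Huygens based his 1657 treatise on games of chance upon it. In Jaynes' formulation of statistical mechanics [1] it has an active role, since the equilibrium state maximizes an entropy at given expectation values. A generalized statistics must therefore choose both an entropy and an averaging rule.

Consider a *system* of $W$ cells with volumes $V_i>0$, which may be degeneracies or phase-space volumes. A *state* is a set of densities $p_i\ge0$ with $\sum_iV_ip_i=1$. A *weight* is a function $f$ that is continuous on $[0,\infty)$ and infinitely differentiable on $(0,\infty)$, with $f(0)=0$ and $f'>0$. It defines the mean value

$$\langle A\rangle=\sum_iP_iA_i,\qquad P_i=\frac{V_if(p_i)}{F},\qquad F=\sum_iV_if(p_i).\tag{1}$$

### A. The four versions

Fix $q>0$. We write $\ln_qp=(p^{1-q}-1)/(1-q)$ and $\exp_q\xi=[1+(1-q)\xi]_+^{1/(1-q)}$, with the usual limits at $q=1$. Tsallis' entropy is $S_q=(\sum_iV_ip_i^q-1)/(1-q)$. The classical recipes are the following.

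i) Tsallis' original one (TO) [2] uses $f=p$. We take it with the entropy $S_{2-q}$.

ii) Curado–Tsallis (CT) [3] uses $S_q$ and the unnormalized mean $\sum_iV_ip_i^qA_i$.

iii) Tsallis–Mendes–Plastino (TMP) [4] uses $S_q$ and $f=p^q$.

iv) The OLM recipe [5] imposes the TMP constraints in centered form.

The main result of Ref. [6] (see also [7]) is that, for a spectrum $\{\varepsilon_i\}$, all four have stationary states of the form

$$p_i=\exp_q(\mu-\theta\varepsilon_i).\tag{2}$$

We call these the *$q$-exponential states*. For each real $\theta$, exactly one $\mu$ normalizes (2). Our $q$ is the $q^*$ of Ref. [6], and its $\beta^*$ is $\theta/[1+(1-q)\mu]$.

### B. Later extensions

Ilić, Scarfone and Wada extended the equivalence to increasing functions of Rényi's entropy [8]. Bercher obtained $q$-exponentials from power weights of any order, using Rényi entropies of escort distributions [9]; see also [10]. Hanel, Thurner and Gell-Mann related linear and escort constraints for trace-form entropies $\sum_is(p_i)$, where the weight is a linear combination of $p$ and $s(p)$ [11]. The rho-tau formalism allows any weight, but it also holds $F$ fixed, which is a different variational problem [12]. Most recently, Dognini and Tsallis proved that Tsallis' entropy with a power weight gives $q$-exponentials only in the TO and TMP cases [13]. Ref. [14] is a current review.

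These works prescribe the form of the entropy. To our knowledge, the set of all weights for which *some* entropy exists has not been determined.

### C. Present goals

Call a weight *admissible* if on every system there is a function $S$ of the state, independent of the spectrum, with the following property. For every spectrum, each $q$-exponential state has strictly larger $S$ than every other state with the same mean energy (1). The function $S$ may take infinite values and need not be continuous.

**Theorem 1.** *A weight is admissible if and only if it belongs to one of two families.*

*Family 1. For some constants $a,b,c,\kappa$, it solves*

$$\ell(p)f'(p)+c\,p^{-q}f(p)=\kappa,\qquad \ell(p)=a\ln_qp+b,\tag{3}$$

*with $\ell>0$ on $(0,\infty)$.*

*Family 2. One has $q>1$ and*

$$f(p)\propto\int_0^1s^{\gamma-1}\left[(1-s)\lambda+s\,p^{1-q}\right]^{q/(1-q)}ds,\qquad\lambda>0,\quad\gamma>0,\quad\gamma\ge\frac{2-q}{q-1}.\tag{4}$$

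*In both families the function $S_f$ of Eq. (6) is a valid entropy. It remains valid for finite quantum systems with any number of observables.*

The unnormalized mean $\sum_iV_if(p_i)\varepsilon_i$ depends on the zero of energy. For it, we require the maximum property only when zero lies between the lowest and highest occupied energies, endpoints included. This covers the usual convention of a ground level at zero.

**Theorem 2.** *A weight is admissible for the unnormalized mean if and only if $1/f'(p)=a\ln_qp+b$ for some constants $a,b$.*

Section II proves sufficiency. Section III proves necessity and lists Family 1 explicitly (Table 1).

## II. AN ENTROPY FOR EACH ADMISSIBLE WEIGHT

### A. Classical canonical treatment

Put $u=\ln_qp$ and define

$$g(p)=\int_1^p f'(s)\ln_qs\,ds,\qquad k=uf-g,$$

so that $g'=uf'$ and $k'=p^{-q}f$. Let $G=\sum_iV_ig(p_i)$ and $K=\sum_iV_ik(p_i)$. Then $x\equiv\langle u\rangle=(G+K)/F$, and differentiating (1) gives

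$$F\sum_iu_i\,dP_i=dG-x\,dF.\tag{5}$$

**The entropy.** Let $f$ solve (3), where $\ell\not\equiv0$ may for now change sign. Integrating (3) and summing over cells shows that $\eta=aG+bF+cK$ has the same value in all states of a given system. With $\nu=1-a/c$, define

$$S_f=\begin{cases}-F^{-\nu}G-\dfrac bc\ln_\nu F+\dfrac\eta c\ln_{\nu+1}F,&c\ne0,\\[2mm] F/a,&c=0,\ a\ne0,\\ -G,&c=a=0.\end{cases}\tag{6}$$

If $c\neq0$, eliminating $K$ gives $x=\nu G/F-b/c+\eta/(cF)$. If $c=0$, then $\ell$ has one sign, which we take positive, and $a\,dG=-b\,dF$. Using (5), we find

$$dS_f=-\Theta\sum_iu_i\,dP_i,\qquad\Theta>0,\tag{7}$$

where $\Theta=F^{a/c}$, $F/\langle\ell\rangle$ and $F$ in the three respective cases.

The limit $g(0)$ exists in $(0,\infty]$, so $S_f$ extends continuously to all states, with values in $[-\infty,\infty)$. For $q<1$ it is finite, and (7) also holds on each face of the simplex of states.

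Let $p$ be a state (2) with $\theta\ge0$ and mean energy $U$. Negative $\theta$ is covered by reversing the spectrum. For both families we shall prove

$$S_f(\tilde p)<S_f(p)\quad\text{for every state }\tilde p\ne p\text{ of mean energy}\le U.\tag{8}$$

**Every maximum is a $q$-exponential.** Given $P$, the number $F$ is the unique root of $\sum_iV_if^{-1}(FP_i/V_i)=1$. Hence $p\mapsto P$ is a homeomorphism onto the probability simplex, and a diffeomorphism on each open face. In the variables $P$, the states allowed in (8) form a polytope. The function $S_f$ attains a finite maximum on it, at some $P^*$.

Along the segment from $P^*$ to an allowed $\tilde P$, Eq. (7) gives the derivative $-\Theta\sum_iu_i(\tilde P_i-P_i^*)$. If $q\ge1$, take $\tilde P=P$, which has no empty cell. An empty cell of $P^*$ would make the sum tend to $-\infty$ near $P^*$, so that $S_f$ would initially increase. Thus, for every $q$, the numbers $u_i^*=\ln_qp_i^*$ are finite. Maximality now gives

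$$\sum_iu_i^*(\tilde P_i-P_i^*)\ge0\quad\text{for every allowed }\tilde P.$$

By linear programming duality there are $\mu^*$ and $\theta^*\ge0$ such that $u_i^*\ge\mu^*-\theta^*\varepsilon_i$, with equality on occupied cells. Moreover, $\theta^*=0$ unless the mean energy of $P^*$ equals $U$. So $p^*$ is the state (2) with parameter $\theta^*$, cut-off included.

**The energy selects one $q$-exponential.** Put $w=p^q$, $h=wf'$ and $X=\sum_iV_iw_i$. Since $\exp_q'=(\exp_q)^q$, normalization of (2) gives $d\mu/d\theta=\bar\varepsilon\equiv\sum_iV_iw_i\varepsilon_i/X$.

For $\theta>0$, an empty cell lies above all occupied ones, so its value of $\mu-\theta\varepsilon_i$ decreases and it stays empty. The support therefore changes only finitely often. Between these changes, the continuous function $U(\theta)$ obeys

$$\frac{dU}{d\theta}=-\frac1F\sum_iV_ih_i(\varepsilon_i-U)(\varepsilon_i-\bar\varepsilon)=-\frac{B}{\theta^2F},\tag{9}$$

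where the sums run over occupied cells and

$$B=\sum_iV_ih_i(u_i-x)(u_i-y),\qquad y=\frac1X\sum_iV_iw_iu_i.\tag{10}$$

Suppose that $B>0$ whenever the occupied $p_i$ are not all equal. Then $U(\theta)$ strictly decreases as long as two different energies are occupied, and afterwards the state no longer changes. In particular $U(0)\ge U$, so $p^*$ has mean energy exactly $U$, and hence $p^*=p$. It remains to prove $B>0$, which gives (8).

**Positivity of $B$ in Family 1.** Equation (3) reads $\ell h=\kappa w-cf$. With $\ell_x=ax+b$ and $\ell_y=ay+b$, we have identically

$$\ell_y(u-x)=\ell_x(u-y)+(y-x)\ell .$$

Insert this in (10), and use $\sum_iV_if_i(u_i-x)=\sum_iV_iw_i(u_i-y)=0$. For any sign of $\ell$ we obtain

$$\ell_yB=\ell_x\sum_iV_ih_i(u_i-y)^2+cF(x-y)^2,\tag{11}$$

$$\ell_xB=\ell_y\sum_iV_ih_i(u_i-x)^2-\kappa X(x-y)^2.\tag{12}$$

When $\ell>0$, substituting $h=(\kappa w-cf)/\ell$ and using the same identity gives also

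$$B=\kappa\,\frac{\ell_x}{\ell_y}\sum_iV_i\frac{w_i}{\ell_i}(u_i-y)^2-c\,\frac{\ell_y}{\ell_x}\sum_iV_i\frac{f_i}{\ell_i}(u_i-x)^2.\tag{13}$$

In Family 1, both $\ell_x$ and $\ell_y$ are positive. Thus $B>0$ follows from (11) if $c\ge0$, from (12) if $\kappa\le0$, and from (13) if $c<0<\kappa$.

**Positivity of $B$ in Family 2.** Suppose that $\ell$ vanishes at some $p_0>0$. Define

$$t=(p/p_0)^{1-q}-1\quad(q\ne1),\qquad t=\ln(p_0/p)\quad(q=1).$$

After dividing (3) by a constant we have $\ell=-t$. If the resulting $\kappa$ is positive, we rescale $f$ so that $\kappa=1$, and (3) becomes

$$t\,h=cf-w.\tag{14}$$

Evaluating at $t=0$ shows that $c>0$. Replacing $u$ by the affine variable $t$ multiplies $B$ by a positive constant and preserves (11) and (12). Whenever we use (14), $x$ and $y$ will denote the two means of $t$.

Summing (14) gives $\sum_iV_ih_it_i=cF-X$ and $\sum_iV_ih_it_i^2=cFx-Xy$. Therefore

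$$B=x(X+yY)-cFy,\qquad Y=\sum_iV_ih_i.\tag{15}$$

We claim that *the bound $f'\le2+t$ implies $B>0$.* There are four cases.

- The case $x\le0\le y$ cannot occur, because $cFx-Xy>0$.
- If $x\le0$ and $y<0$, Eq. (11) gives $B>0$.
- If $x>0$ and $y\ge0$, Eq. (12) gives $B>0$.
- If $y<0<x$, the bound gives $Y\le X(2+y)$. Then $X+yY\ge X(1+y)^2$, and (15) gives $B\ge-cFy>0$.

Now let $q>1$. Put $N=q/(q-1)$, $\lambda=p_0^{1-q}$, $\gamma=c\lambda/(q-1)$ and $z=1+t$. Equation (14) becomes $t\,df/dt+\gamma f=Cz^{-N}$, with $C=\lambda^{1-N}/(q-1)$. Its only solution bounded at $t=0$ is

$$f=C\int_0^1s^{\gamma-1}(1+st)^{-N}ds,$$

which is the integral in (4). Differentiating with respect to $p$ and substituting $\sigma=sz/(1+st)$ yields

$$f'(p)=N\int_0^1\sigma^{N-1}\Big(1+z\,\frac{1-\sigma}{\sigma}\Big)^{\alpha}d\sigma,\qquad\alpha=N-1-\gamma.\tag{16}$$

The conditions on $\gamma$ in (4) say that $\alpha<N-1$ and $\alpha\le1$. If $\alpha\le0$, then $f'\le1$. If $0<\alpha\le1$, Bernoulli's inequality gives $f'\le1+\alpha z/(N-1)\le1+z$. In both cases $f'\le2+t$, and the proof of (8) is complete.

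### B. Quantal treatment

We shall use the rho-tau divergence [12]

$$D(\xi,\tilde p)=\int_{p}^{\tilde p}(\ln_qs-\xi)f'(s)\,ds=g(\tilde p)-g(p)-\xi\,[f(\tilde p)-f(p)],\qquad p=\exp_q\xi.\tag{17}$$

It is positive unless $\tilde p=p$. This remains true when $p=0$ because of the cut-off.

On a finite-dimensional Hilbert space, define $\langle\hat O\rangle=\mathrm{Tr}[f(\hat\rho)\hat O]/\mathrm{Tr}f(\hat\rho)$, and evaluate $S_f$ on the eigenvalues of $\hat\rho$, with $V_i=1$. Let $\hat O_1,\dots,\hat O_M$ be arbitrary Hermitian operators, and let

$$\hat\rho=\exp_q(\mu-\hat H),\qquad\hat H=\sum_j\theta_j\hat O_j,$$

have unit trace. We show that $\hat\rho$ is the unique maximum of $S_f$ among density operators with the same $M$ mean values.

Let $\hat\sigma$ be such an operator. Order the eigenvalues $\varepsilon_i$ of $\hat H$ increasingly, and the eigenvalues $\tilde p_j$ of $\hat\sigma$ decreasingly. The squared overlaps $\Pi_{ij}=|\langle i|\tilde j\rangle|^2$ of their eigenvectors form a doubly stochastic matrix. By the rearrangement inequality,

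$$\mathrm{Tr}[f(\hat\sigma)\hat H]\ge\sum_if(\tilde p_i)\varepsilon_i .$$

Thus $\tilde p$ is allowed in (8), and $S_f(\hat\sigma)<S_f(\hat\rho)$ unless $\tilde p=p$. If $\tilde p=p$, then

$$\sum_{ij}\Pi_{ij}D(\mu-\varepsilon_i,p_j)=\mathrm{Tr}\big[(f(\hat\sigma)-f(\hat\rho))\hat H\big]=0.$$

Hence $\Pi_{ij}=0$ whenever $p_i\ne p_j$, which means that $\hat\sigma=\hat\rho$.

### C. Unnormalized mean values

Let $1/f'=\ell$. This is (3) with $c=0$ and $\ell>0$. Take a state (2) and a different state $\tilde p$ with the same unnormalized energy. Writing $\Delta$ for the change from $p$ to $\tilde p$, Eq. (17) gives

$$0<\sum_iV_iD(\mu-\theta\varepsilon_i,\tilde p_i)=\Delta G-\mu\,\Delta F.$$

If $a=0$, then $\Delta F=0$ and so $\Delta S_f=-\Delta G<0$. If $a\ne0$, the right side equals $-(a\mu+b)\Delta S_f$. Our condition on the zero of energy puts $\mu$ between two occupied values of $u_i$. Hence $a\mu+b>0$, and again $\Delta S_f<0$.

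## III. THERE ARE NO OTHER VERSIONS

### A. Equation (3) is necessary

We construct a closed chain of states along which any entropy would have to decrease. The idea goes back to Carathéodory's treatment of the second law [15] and to Ville's cycles in consumer theory [16].

Suppose that $1,\ f',\ uf',\ p^{-q}f$ are linearly independent functions. There are then four points at which their $4\times4$ matrix of values is invertible. Choose four equal volumes so that these points form a state. Near it, $(F,G,K)$ are coordinates on the simplex, and hence so are $(F,x,G)$. Let $(F^\circ,x^\circ,G^\circ)$ be the coordinates of the chosen state.

Every positive state $p$ is a $q$-exponential for the spectrum $\varepsilon_i=-u_i$. By (17), another state $\tilde p$ has the same mean energy for this spectrum exactly when

$$\tilde G-G=x(\tilde F-F)+\sum_iV_iD(u_i,\tilde p_i).\tag{18}$$

Admissibility would then force $S(\tilde p)<S(p)$.

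The last sum in (18) is smooth and of order $|\tilde p-p|^2$. By the implicit function theorem, given $p$ and nearby values $(\tilde F,\tilde x)$, Eq. (18) determines $\tilde G$ smoothly. Locally uniformly,

$$\tilde G=G+x(\tilde F-F)+O\big(|\tilde F-F|^2+|\tilde x-x|^2\big).$$

For small $\delta>0$ and $s\in[-1,1]$, prescribe

$$F_j=F^\circ+\delta\sin\frac{2\pi j}n,\qquad x_j=x^\circ+s\,\delta\cos\frac{2\pi j}n,\qquad j=0,\dots,n.$$

Start from $G_0=G^\circ$ and determine $G_1,\dots,G_n$ by (18). Each step has size $O(\delta/n)$, so the chain stays in the coordinate neighborhood. Summing the steps gives

$$G_n-G_0=\pi s\,\delta^2+O(\delta^2/n).$$

For large $n$, this continuous function of $s$ has opposite signs at $s=\pm1$, so it vanishes for some $s$. The corresponding chain is closed and nonconstant, yet $S$ strictly decreases at each nontrivial step. This is a contradiction, so $f$ satisfies a nontrivial relation (3).

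For analytic $f$ this step does not need adjustable volumes. The four points can be chosen in $(0,1/4)$ and completed by a fifth cell of fixed probability, with all $V_i=1$.

### B. When $\ell$ changes sign

If $\ell$ has no zero, $f$ is in Family 1. If $\ell\equiv0$, then $f\propto p^q$, which is in Family 1 with $\ell=p^{1-q}$ and $c=0$. In the remaining case we have $\ell=-t$, as in Section II.A.

**The sign of $\kappa$.** If $\kappa=0$, evaluation at $t=0$ gives $c=0$ and then $f'=0$, which is excluded. On $t<0$, let $E>0$ solve $tE'=cp^{-q}E$. Then $(f/E)'=-\kappa/(tE)$.

For $q\ne1$, the end $t\to-1$ corresponds to $p\to0$ if $q<1$, and to $p\to\infty$ if $q>1$. In both cases $p^{-q}$ is integrable there, so $E$ has a finite positive limit. It follows that $f\sim\kappa p$ and, by (3), that $f'\to\kappa$. For $q=1$ we have $E=|t|^{-c}$, and $(f/E)'=\kappa|t|^{c-1}$ is not integrable as $p\to\infty$.

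In every case $f>0$ forces $\kappa>0$. We may therefore use (14) and (15), and for $q\ne1$ we know that $f'\to1$ as $t\to-1$.

**An admissible weight has $B\ge0$.** Suppose that $B<0$ at a positive state, and take $\varepsilon_i=-u_i$. By (9), $U(\theta)$ is decreasing at $\theta=0$ and increasing at $\theta=1$. Two different $q$-exponential states then have the same energy, and each would have to exceed the other in entropy.

**A test for $B<0$.** Suppose that

$$f/w\to\infty\ \text{ as }t\to\infty,\qquad\text{and}\qquad X+yY<0\ \text{ for some collection of cells.}\tag{19}$$

Add a cell at $t=L$ with volume $R/(Lf)$, and let $L\to\infty$. By (14), its value of $h$ is at most $cf/L$. Hence $F,X,y,Y$ tend to their previous values, while $x$ increases by $R/F$. For large $R$, Eq. (15) gives $B<0$. A common rescaling of the volumes normalizes the state without changing this sign. Thus (19) rules out admissibility.

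**The case $q=1$.** The only solution of (14) bounded at $t=0$ is $f=p_0\int_0^1s^{c-1}e^{-st}ds$. Since $w=p_0e^{-t}$, we have $f/w\to\infty$. Two cells with $Vw=1$, placed at $t=0$ and $t=-L$, give $X=2$, $y=-L/2$ and $Y>f'(p_0)$. So (19) holds for large $L$, and no weight of this kind is admissible.

**The cases $q\ne1$.** Here (19) holds whenever $f'/t\to\infty$ as $t\to\infty$. Indeed, $cf/w=1+tf'$ then diverges, and there is a point $t_*$ where $f'_*>2+t_*$. Take one cell with $Vw=1$ and $t\to-1$, and another with $Vw=\delta$ at $t_*$. In the limit,

$$X(X+yY)=(1+\delta)^2+(\delta t_*-1)(1+\delta f'_*)=\delta\,(2+t_*-f'_*)+O(\delta^2),$$

which is negative for small $\delta$.

For $q>1$, the weight is given by (16). If $\alpha>1$, then $f'$ grows at least as fast as $z^\alpha$, so $f$ is not admissible. The remaining weights form exactly Family 2.

For $q<1$, put $n=1/(1-q)$, $z=1+t$ and $\gamma=nc\,p_0^{1-q}>0$. Equation (14) becomes $(1-z)\,df/dz+\gamma f=np_0z^{n-1}$. Its solution with $f(0)=0$ is

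$$f=p\sum_{j\ge0}\frac{(n-\gamma)_j}{(n+1)_j}\,z^j,\qquad0\le z<1,\tag{20}$$

where $(\cdot)_j$ is the rising factorial.

If the series does not terminate, its coefficients are asymptotic to a nonzero multiple of $j^{-\gamma-1}$. A sufficiently high derivative then diverges as $z\to1$, contradicting smoothness. So $J=\gamma-n$ is a nonnegative integer, and the sum is a polynomial of degree $J$ whose leading coefficient has sign $(-1)^J$. Formula (20) persists for $z>1$, because a nonzero correction $C(z-1)^\gamma$ would also violate smoothness.

Odd $J$ makes $f$ eventually negative. Even $J\ge2$ gives $f'/t\to\infty$, which is not admissible. Finally, $J=0$ gives $f=p$, which is in Family 1 with $\ell=1$ and $c=0$. This proves Theorem 1.

### C. Unnormalized mean values

Suppose that $1,f',uf'$ are linearly independent. As in Section III.A, there is a three-cell state $p$, with distinct $p_i$, near which $(F,G)$ are coordinates. Choose $\mu_0$ strictly between the extreme values of $u_i$. Define a nearby state $\tilde p$ by $\Delta F=\delta$ and $\Delta G=\mu_0\delta$, and put

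$$\mu=\frac1\delta\sum_iV_iu_i\,\Delta f_i,\qquad\tilde\mu=\frac1\delta\sum_iV_i\tilde u_i\,\Delta f_i.$$

By (17), both numbers equal $\mu_0+O(\delta)$. For small $\delta$, the spectra $\mu-u_i$ and $\tilde\mu-\tilde u_i$ therefore take both signs. The two states have equal unnormalized energies for each of these spectra. But $p$ is a $q$-exponential for the first and $\tilde p$ for the second, so each would have the larger entropy.

Hence there is a nontrivial relation $\ell f'=\kappa$, and $\kappa\ne0$ because $f'>0$. This proves Theorem 2.

### D. The explicit list

Up to a factor, a positive $\ell$ is either $p^{1-q}$ or, when $q\ne1$, $1+\lambda p^{1-q}$ with $\lambda\ge0$.

In the first case, the solutions of (3) are combinations of $p^{-c}$ and $p^q$, with $p^q\ln p$ replacing $p^{-c}$ when $c=-q$. Positivity and $f(0)=0$ leave the first row of Table 1.

In the second case, define

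$$E(p)=\exp\Big[-c\int_1^p\frac{ds}{s^q\ell(s)}\Big],\qquad I(p)=E(p)\int_0^p\frac{ds}{\ell(s)E(s)}.$$

Equation (3) reads $(f/E)'=\kappa/(\ell E)$.

- For $q<1$, the limit $E(0)$ is finite and positive, so $f=\kappa I$.
- For $q>1$, the limit $E(\infty)$ is finite and positive, so $f/p\to\kappa$ and $\kappa\ge0$. Then $f/E$ is nondecreasing and has a limit $C\ge0$ at $p=0$, whence $f=\kappa I+CE$. Here $E(0)=0$ exactly when $c<0$, and $I$ converges exactly when $c\ge0$ or $c>-q\lambda$.

Whenever it converges, $I$ is a weight. Indeed, $I(p)=\int_0^\infty e^{-c\tau}s(\tau)^q\,d\tau$, where $ds/d\tau=-s^q\ell(s)$, $s(0)=p$, and $s$ is stopped at zero. While positive, $s(\tau)$ has a positive derivative with respect to $p$, and it tends to zero with $p$.

**Table 1. All admissible weights, up to a positive factor.**

| Range of $q$ | Weight | Parameters |
|---|---|---|
| $q>0$ | $p^r+\lambda p^q$ | $r>0$, $\lambda\ge0$ |
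| $q<1$ | $I$ | $\lambda\ge0$, $c$ real |
| $q>1$ | $\kappa I+CE$ | $\lambda,\kappa,C\ge0$, with $\kappa+C>0$; $C=0$ unless $c<0$; $\kappa=0$ unless $c\ge0$ or $c>-q\lambda$ |
| $q>1$ | Eq. (4) | $\lambda>0$, $\gamma>0$, $\gamma\ge(2-q)/(q-1)$ |

The power weights of Ref. [9] are the first row with $\lambda=0$. The trace-form construction of Ref. [11] corresponds to $c=0$ in (3). A simple weight outside both classes is $p+\lambda p^{2-q}$, with $\lambda>0$, $0<q<2$ and $q\ne1$. For $q>1$ it is the case $\alpha=1$ of (16), and so lies on the boundary of Family 2.

When $ac(a-c)\ne0$, the entropy of a positive state simplifies, up to an additive constant, to

$$S_f=\frac{c}{a(a-c)}\,F^{a/c}\,\langle\ell\rangle .$$

For Gibbs' distribution ($q=1$), the admissible weights are exactly $p^r+\lambda p$, and the entropy is $-\langle\ln p\rangle+r^{-1}\ln F$. For every $q$, Lagrange's rule shows that the differential of any continuously differentiable entropy is proportional to (7) at nonuniform positive states. Such an entropy is therefore locally a function of $S_f$.

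The parametric method of Ref. [6] carries over to the whole table. One fixes $\theta$ and computes the state (2), which is common to all versions. The energy of a given version follows from (1), and by (7) its temperature is

$$\frac1T=\frac{dS_f}{dU}=\Theta\,\theta .$$

### E. The place of the four historical versions

Two further requirements reduce Table 1 to the historical recipes.

First, require the mean energy of independent systems to be additive. Taking a second system that consists of one cell of volume $1/s$ gives $f(sp_1)/f(sp_2)=f(p_1)/f(p_2)$. Hence $f\propto p^r$.

Second, require the entropy to be a strictly monotone function of $\sum_iV_is(p_i)$, for one continuously differentiable function $s$. On three cells with distinct positive $p_i$, Lagrange's rule gives constants $A_1,A_2$ such that

$$s'(p_i)=A_1(u_i-x)f'(p_i)+A_2 .$$

If $r\notin\{1,q\}$, the functions $1,f',uf'$ are linearly independent on any three distinct points, by Descartes' rule of signs for exponential sums in $\ln p$. Changing the volumes changes $x$ while leaving the $p_i$ fixed, and this forces $A_1=0$. Then $s'$ is constant, and so is the entropy on positive states, which is impossible.

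Only $r=1$ and $r=q$ remain. They give the TO and TMP/OLM versions, with $S_f$ an affine function of $S_{2-q}$ (for $q\ne2$) and of $S_q$, respectively. This is the counterpart, for arbitrary trace-form entropies, of the result of Ref. [13]. By Theorem 2, these are also the only powers that can be used without normalization, and the second then gives the CT version.

## Conclusions

The four recipes of Ref. [6] belong to a much larger class of equivalent variational principles, which Theorems 1 and 2 determine completely. For every weight in Table 1, the $q$-exponential is the unique global maximum of an explicit entropy, both classically and for noncommuting observables. For every other smooth increasing weight, there is a finite system on which no function of the state can serve as an entropy. Additivity of the mean energy and trace form of the entropy select the historical normalized versions.

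The equivalence concerns finite systems at prescribed mean values. As for the original four versions, the energy and temperature assigned to a given state depend on the version.
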